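\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{assump}[thm]{Assumption}

\newcommand{\ff}[2]{#1^{\underline{#2}}}
\allowdisplaybreaks

\begin{document}

\title[Tight relative $t$-designs on many shells]{Tight relative $t$-designs on many shells in hypercubes, and the Mehler kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relative $t$-design in the hypercube $\mathcal{Q}_n$ is a weighted regular $t$-wise balanced design, and the shells which it meets correspond to its block sizes.
We prove that, for every $\varepsilon>0$ and all sufficiently large $e$, a tight relative $2e$-design on at most $(1-\varepsilon)e$ shells is a union of complete shells.
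No condition is imposed on $n$, on the block sizes, or on the weights.
Tight binary orthogonal arrays give tight relative $2e$-designs on exactly $e$ shells, so the theorem covers asymptotically the whole range below them.
The proof shows that the polynomials whose zeros are the intersection numbers between the heaviest shells are translates of each other.
This ties the Christoffel--Darboux kernels of the shell weights to the Mehler kernel, in a way which a measure with so few atoms cannot sustain.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence problem for tight \emph{relative $t$-designs} in the hypercubes $\mathcal{Q}_n$.
Relative designs were introduced by Delsarte \cite{D77} for $Q$-polynomial association schemes.
In $\mathcal{Q}_n$ they are block designs in which the blocks carry weights and may have several sizes, one for each \emph{shell} that the design meets.
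They are the discrete analogue of Euclidean designs on several concentric spheres.
Bannai and Bannai \cite{BB12} gave a Fisher-type lower bound on the size of a relative $2e$-design, and the designs attaining it are called \emph{tight}.
For $p$ shells, all at distance between $e$ and $n-e$ from the origin, Xiang \cite{X12} showed that the bound is
\[
 \binom ne+\binom n{e-1}+\dots+\binom n{e-p+1}.
\]
Examples and tables of parameters for small $e$ are found in \cite{BBB14,BBZ17,LBB14}.

One expects that non-trivial tight designs of large strength do not exist.
For $p=1$ this is the classical problem of tight block designs.
Bannai \cite{B77} proved that there are finitely many of them for each $e\geqslant5$, and Xiang \cite{X23} completed the proof that there are none for $e\geqslant3$.
For $p=2$, Bannai, Bannai, Tanaka, and Zhu \cite{BBTZ} showed that a certain Hahn polynomial must have integral zeros.
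They deduced that for each large $e$ there are finitely many designs whose smaller block size is $O(n^{\delta})$, where $\delta<1/2$ is fixed.
In both cases the argument rests on an explicit polynomial which depends only on $n$ and the block sizes.
For $p\geqslant3$ the corresponding polynomials all involve the unknown weights of the shells.

Our main result, Theorem \ref{main}, states that \emph{for every $\varepsilon>0$ and all $e\geqslant e_0(\varepsilon)$, there is no non-trivial tight relative $2e$-design on at most $(1-\varepsilon)e$ shells in any hypercube}.
Thus the expected nonexistence holds for every fixed number of shells, and even when this number grows almost as fast as $e$.
At $p=e$ the problem contains the classification of tight binary orthogonal arrays (Example \ref{examples}).
We do not treat that case or designs on more shells, and we do not compute $e_0(\varepsilon)$.

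From \cite{B77} and \cite{BBTZ} we take the idea of comparing integral zeros with those of a Hermite polynomial in order to prove that they are symmetric.
The use of integral coefficients and of primes just below $n$ follows \cite{B77,X23}.
The new step is to compare \emph{different} pairs of shells.
For shells of large weight, the sets of zeros are so close to being translates of each other that, being integral, they are exact translates.
It follows that the generating function of certain Christoffel--Darboux kernels agrees, up to simple factors, with the Mehler kernel of the Hermite polynomials.
The kernels of a measure with $p$ atoms become diagonal from degree $p-1$ on, and this leads to a contradiction.

Section \ref{sec:designs} contains the definitions and attaches a polynomial to each pair of shells.
Section \ref{sec:zeros} studies the zeros and the generating functions of these polynomials.
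The main theorem is proved in Section \ref{sec:main}, except for a number-theoretic statement (Proposition \ref{arith}), whose proof is given in the appendix.

\section{Relative $t$-designs in $\mathcal{Q}_n$}\label{sec:designs}

We identify the vertices of $\mathcal{Q}_n$, which are the elements of $X=\{0,1\}^n$, with subsets of $\{1,\dots,n\}$.
The \emph{shells} are the sets $X_\ell=\{y\in X:|y|=\ell\}$.
Let $\mathcal{P}_t$ be the space of real functions on $X$ given by polynomials of degree at most $t$.
For a non-empty $Y\subset X$ and $\omega:Y\to(0,\infty)$, put
\[
 Y_\ell=Y\cap X_\ell,\qquad L=\{\ell:Y_\ell\ne\emptyset\},\qquad p=|L|,\qquad \omega_\ell=\sum_{y\in Y_\ell}\omega(y).
\]
We also call the elements of $L$ shells.
We write $(u)_i$ and $\ff ui$ for rising and falling factorials, and $[z^i]f$ for the coefficient of $z^i$ in $f$.

\begin{defn}
The pair $(Y,\omega)$ is a \emph{relative $t$-design} on $p$ shells if
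\begin{equation}\label{design}
 \sum_{y\in Y}\omega(y)f(y)=\sum_{\ell\in L}\frac{\omega_\ell}{|X_\ell|}\sum_{y\in X_\ell}f(y)\qquad(f\in\mathcal{P}_t).
\end{equation}
It is \emph{trivial} if $Y_\ell=X_\ell$ for all $\ell\in L$.
\end{defn}

This is equivalent to Delsarte's definition; see \cite[Section 3]{BBTZ}.
Let $t=2e$, and let $V$ be the restriction of $\mathcal{P}_e$ to $\bigcup_{\ell\in L}X_\ell$, with the inner product given by the right side of \eqref{design}.
Then restriction to $Y$ embeds $V$ isometrically in $L^2(Y,\omega)$, so that $|Y|\geqslant\dim V$.
The design is \emph{tight} if equality holds, that is, if every function on $Y$ extends to an element of $\mathcal{P}_e$.
In this case the reproducing kernel $\mathcal{K}$ of $V$ satisfies
\begin{equation}\label{delta}
 \mathcal{K}(y,y')=\delta_{y,y'}/\omega(y)\qquad(y,y'\in Y).
\end{equation}

\begin{exam}\label{examples}
Deleting a point of the Witt $4$-$(23,7,1)$ design gives a tight relative $4$-design on two shells in $\mathcal{Q}_{22}$ \cite{LBB14}.
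A tight binary orthogonal array of strength $2e$ containing the zero word has exactly $e$ non-zero weights \cite{D73}, and removing the zero word leaves a tight relative $2e$-design on $e$ shells.
The dual of the Golay code gives an example with $e=3$ in $\mathcal{Q}_{23}$.
\end{exam}

\begin{lem}[{cf.~\cite{BBB14,BBTZ,BBZ17}}]\label{basic}
Let $(Y,\omega)$ be a tight relative $2e$-design with $p\leqslant 2e$, and let $\ell\in L$.
Then $\omega$ is constant on $Y_\ell$, and $Y_\ell$ is a combinatorial $(2e-p+1)$-design.
If $Y_\ell=X_\ell\neq Y$, then $Y\setminus X_\ell$ is again a tight relative $2e$-design.
\end{lem}

\begin{proof}
The first statement follows from \eqref{delta}, since $\mathcal{K}$ is invariant under permutations of the coordinates.
For the second, apply \eqref{design} to the multiples of $\prod_{m\in L\setminus\{\ell\}}(|y|-m)$.
For the third, note that $X_\ell$ contributes equally to both sides of \eqref{design}, and that the extension property passes to subsets.
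\end{proof}

It therefore suffices to study the following designs.

\begin{assump}\label{reduced}
From now on, $(Y,\omega)$ is a tight relative $2e$-design in $\mathcal{Q}_n$ on $p\leqslant e$ shells, with $Y_\ell\ne X_\ell$ for all $\ell\in L$.
We put $t=2e-p+1$ and $N=n-2e+2$.
\end{assump}

A $t$-design with block size at most $t$ or at least $n-t$ is complete, so $t<\ell<n-t$ for $\ell\in L$.
Replacing every block by its complement preserves the assumption.
For $\ell,m\in L$ we use the notation
\begin{gather*}
 \xi_\ell=n-2\ell,\qquad x_\ell=\frac{\xi_\ell}{\sqrt N},\qquad \sigma_\ell=\sqrt{1-\frac{\xi_\ell^2}{N^2}},\qquad a=\ell-e+1,\qquad b=m-e+1,\\
 S=\frac{a(N-a)b(N-b)}{N^2(N+1)}=\frac{N^2\sigma_\ell^2\sigma_m^2}{16(N+1)},\qquad \tau=\frac{\xi_\ell\xi_m}{N^2}.
\end{gather*}

We next compute $\mathcal{K}$, using the following standard facts \cite{D78,FM19}.
Let $\mathcal{H}_r$ be the space of homogeneous multilinear polynomials of degree $r$ annihilated by $\sum_i\partial/\partial y_i$, with the inner product for which the monomials are orthonormal.
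It has dimension $d_r=\binom nr-\binom n{r-1}$.
The space $\mathcal{P}_e$ is spanned by the functions $h(y)|y|^i$ with $h\in\mathcal{H}_r$ and $r+i\leqslant e$.
For $h\in\mathcal{H}_r$ and $h'\in\mathcal{H}_{r'}$, the average of $hh'$ over $X_\ell$ is $\delta_{r,r'}c_r(\ell)\langle h,h'\rangle$, where $c_r(\ell)=\binom{n-2r}{\ell-r}/\binom n\ell$.

The reproducing kernel of $\mathcal{H}_r$, restricted to $X_\ell\times X_m$, is a Hahn polynomial $Z_r$ in $u=|y\cap y'|$.
It is the orthogonal polynomial of degree $r$ with leading coefficient $1/r!$ for the distribution of $u$, whose expectation we denote by $\mathbb{E}$.
Explicitly,
\begin{equation}\label{Hahn}
 Z_r(u)=\sum_{i=0}^r(-1)^i\frac{(\ell-r+1)_i(m-r+1)_i}{i!\,(n-2r+2)_i}\binom u{r-i}.
\end{equation}
Indeed, we have $\mathbb{E}\,\ff uk\ff{(\ell-u)}j=\ff\ell{k+j}\,\ff mk\,\ff{(n-m)}j/\ff n{k+j}$.
Hence for $j<r$ the inner product of the right side of \eqref{Hahn} with $\ff{(\ell-u)}j$ is a multiple of
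\[
 \sum_{k=0}^r(-1)^k\binom rk\ff{(\ell-k)}j\,\ff{(n-k-j)}{r-1-j}=0.
\]

For $0\leqslant k\leqslant e$, define a measure $\nu_k$ on $L$ by
\begin{equation}\label{nu}
 \nu_k(\ell)=4^{-k}\omega_\ell\, c_{e-k}(\ell)=\nu_0(\ell)\frac{(N-1)_{2k}}{4^k(a)_k(N-a)_k}.
\end{equation}
We scale $\omega$ so that $\nu_0(L)=1$.
By \eqref{nu} this means
\begin{equation}\label{mass}
 \sum_{m\in L}\nu_1(m)(N-x_m^2)=N-1.
\end{equation}
Let $K_k$ be the reproducing kernel of the polynomials of degree at most $k$ in $L^2(L,\nu_k)$.
Thus $K_k(\ell,\cdot)$ is the orthogonal projection of $\delta_\ell/\nu_k(\ell)$ to these polynomials.
We have $K_0=1$ and
\begin{gather}
 K_k(\ell,m)^2\leqslant\frac1{\nu_k(\ell)\nu_k(m)},\label{CS}\\
 K_k(\ell,m)=\delta_{\ell,m}/\nu_k(\ell)\qquad(k\geqslant p-1),\label{tail}\\
 \frac1{K_k(\ell,\ell)}=\min\Bigl\{\sum_{m\in L}\nu_k(m)f(m)^2:\deg f\leqslant k,\ f(\ell)=1\Bigr\},\label{extremal}
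\end{gather}
where the minimum is attained at $f=K_k(\ell,\cdot)/K_k(\ell,\ell)$.
Finally, let
\begin{gather*}
 F_k(z)={}_2F_1(a+k,b+k;N+2k;-z),\qquad G_{\ell,m}(z)=\sum_{k=0}^eK_k(\ell,m)(z/4)^kF_k(z),\\
 \Phi_{\ell,m}(u)=e!\,[z^e](1+z)^uG_{\ell,m}(z)=e!\sum_{k=0}^e4^{-k}K_k(\ell,m)Z_{e-k}(u).
\end{gather*}
The polynomial $\Phi_{\ell,m}$ is monic of degree $e$.

\begin{prop}\label{kernel}
If $y\in Y_\ell$ and $y'\in Y_m$ are distinct, then $|y\cap y'|$ is a zero of $\Phi_{\ell,m}$.
Moreover, $|Y_\ell|\geqslant\nu_0(\ell)d_e$.
\end{prop}

\begin{proof}
By the facts above, $\mathcal{K}(y,y')=\Phi_{\ell,m}(|y\cap y'|)/e!$ on $X_\ell\times X_m$.
Now apply \eqref{delta}.
For $y=y'$ all terms in the sum over $k$ are non-negative, and the term $k=0$ gives $|Y_\ell|=\omega_\ell\mathcal{K}(y,y)\geqslant\omega_\ell c_e(\ell)d_e$.
\end{proof}

\begin{lem}\label{divisibility}
For $\ell\in L$ we have
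\begin{equation}\label{div}
 n-j\ \text{ divides }\ \bigl(\ell(\ell-1)\cdots(\ell-j)\bigr)^2\qquad(e\leqslant j<t).
\end{equation}
\end{lem}

\begin{proof}
There are at most $e$ intersection numbers in $Y_\ell$, so they are zeros of some $f(u)=\sum_{i=0}^e\alpha_i\ff ui$ with $\alpha_i\in\mathbb{Z}$ and $\alpha_e=1$.
Fix $y\in Y_\ell$ and a set $B$ of $r=j-e+1$ points outside $y$.
The function $y'\mapsto f(|y\cap y'|)\prod_{i\in B}y'_i$ lies in $\mathcal{P}_t$ and vanishes on $Y_\ell$.
Hence its average over $X_\ell$ is zero, which gives
\[
 \sum_{i=0}^e\alpha_i\,\ff\ell i\,\ff{(\ell-r)}i/\ff{(n-r)}i=0.
\]
Multiplying by $\ff{(n-r)}e$, we see that $n-j$ divides $\ff\ell e\,\ff{(\ell-r)}e$.
\end{proof}

\section{Zeros of the kernel polynomials and the Hermite polynomials}\label{sec:zeros}

In this section we fix $\ell,m\in L$ and often omit them from the notation.
We assume that $e$ exceeds a suitable absolute constant.
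The letter $C$ and all implied constants are absolute.
Besides $z$ we use the variables
\[
 w=\log(1+z),\qquad \zeta=\tanh(w/4),
\]
and we write $\partial=d/dw$.
Put
\[
 \varphi_k=\frac{zF_{k+1}}{4F_k},\qquad P=P_{\ell,m}=\frac G{F_0}=\sum_{k=0}^eK_k\,\varphi_0\cdots\varphi_{k-1}.
\]

\begin{lem}
We have
\begin{gather}
 \partial\log G=-\frac{ab}N-4S\varphi_0+\frac{\partial P}P,\label{logder}\\
 \partial\varphi_0-4S\varphi_0^2+\frac N2\Bigl(\coth\frac w2-\tau\Bigr)\varphi_0=\frac{N+1}4.\label{Riccati}
\end{gather}
The series $\varphi_k$ satisfies \eqref{Riccati} with $(a,b,N)$ replaced by $(a+k,b+k,N+2k)$.
\end{lem}

\begin{proof}
Comparing coefficients gives
\[
 F_0-(1+z)\,{}_2F_1(a+1,b+1;N+1;-z)=-\frac{(N-a)(N-b)}{N(N+1)}\,zF_1.
\]
Hence $v=\partial\log F_0$ equals $-ab/N-4S\varphi_0$.
The hypergeometric equation for $F_0$ reads $Nv+ab=-z\bigl(\partial v+(v+a)(v+b)\bigr)$, and substitution yields \eqref{Riccati}.
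\end{proof}

Define $\kappa_1,\dots,\kappa_e$ by
\[
 \Phi(u)=\exp\Bigl(\sum_{k=1}^e\kappa_k\frac{d^k}{du^k}\Bigr)u^e.
\]
Up to normalization these are the finite free cumulants of $\Phi$; cf.~\cite{AP18}.
Translating $\Phi$ changes only $\kappa_1$, and the mean of the zeros is $-\kappa_1$.
Changing the variable from $z$ to $w$ in the residue which defines $\Phi$, we obtain
\begin{equation}\label{cumulants}
 \sum_{k=1}^e\kappa_kw^k\equiv\log G-\frac{e-1}2w+(e+1)\log\frac{w/2}{\sinh(w/2)}\pmod{w^{e+1}}.
\end{equation}
In particular, if we put
\[
 \Theta=\Theta(\ell,m)=K_1(\ell,m)-x_\ell x_m,
\]
then
\begin{equation}\label{kappa1}
 4\kappa_1=K_1-4ab/N-2(e-1)=\Theta-N+\xi_\ell+\xi_m-2(e-1).
\end{equation}

Let $\mathit{He}_e(\eta)=\exp(-\frac12d^2/d\eta^2)\eta^e$ be the monic Hermite polynomial.
We index its zeros increasingly so that $\eta_{-i}=-\eta_i$, the index $0$ being used only for odd $e$.
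Recall that $|\eta_i|\leqslant2\sqrt e$ and $\eta_2=O(e^{-1/2})$ \cite[Chapter VI]{Sz75}.

\begin{assump}\label{tame}
In the next three lemmas, $R\geqslant e$ is a number such that $|K_k(\ell,m)|\leqslant R^k$ for $1\leqslant k\leqslant e$ and $S\geqslant R^{C_0}$.
Here $C_0$ is a sufficiently large absolute constant.
\end{assump}

\begin{lem}\label{zeros}
We have
\[
 \kappa_2=-\frac S2+O(R^2),\quad \kappa_3=-\frac{S\tau}6+O(R^3),\quad \kappa_4=\frac S{48}-\frac{S^2}{4N}-\frac{S\tau^2}{16}+O(R^4).
\]
The zeros $u_i$ of $\Phi$ are real and simple, and with $s=\sqrt{-2\kappa_2}$ they satisfy
\begin{equation}\label{first}
 u_i+\kappa_1=s\eta_i-\kappa_3s^{-2}(\eta_i^2-e+1)+O(R^C/s).
\end{equation}
If $\kappa_3=\kappa_5=0$, then
\begin{equation}\label{second}
 u_i+\kappa_1=s\eta_i\bigl(1-\kappa_4s^{-4}(\eta_i^2-2e+3)\bigr)+O(R^C/s^3).
\end{equation}
\end{lem}

\begin{proof}
Write $4\varphi_0=\sum_{k\geqslant1}f_kw^k$.
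By \eqref{Riccati} we have $f_1=1$ and
\[
 (N+k)f_k=S\sum_{i+j=k-1}f_if_j+\frac{N\tau}2f_{k-1}-N\sum_{j\geqslant1}\frac{B_{2j}}{(2j)!}f_{k-2j}\qquad(k\geqslant2),
\]
where the $B_{2j}$ are the Bernoulli numbers.
Since $S\leqslant N$ and $|\tau|\leqslant1$, the series $4\varphi_0$ is majorized by the analytic solution of $f=w(1+f^2)+wf/(1-w)$.
The same holds for every $4\varphi_k$.
Hence $|f_k|\leqslant C^k$, and $|P-1|\leqslant1/2$ for $|w|\leqslant1/(CR)$.
It follows from \eqref{logder} and \eqref{cumulants} that
\[
 |\kappa_k+Sf_{k-1}/k|\leqslant(CR)^k\qquad(2\leqslant k\leqslant e).
\]
This gives the three formulas, as well as $|\kappa_ks^{-k}|\leqslant(CR)^ks^{2-k}$.

Now
\[
 s^{-e}\Phi(s\eta-\kappa_1)=\exp\Bigl(\sum_{k=3}^e\kappa_ks^{-k}\frac{d^k}{d\eta^k}\Bigr)\mathit{He}_e(\eta).
\]
Let $h(v)=\mathit{He}_e(\eta_i+v)/\mathit{He}_e'(\eta_i)$.
The Hermite equation gives
\[
 h^{(k+2)}(0)=\eta_ih^{(k+1)}(0)-(e-k)h^{(k)}(0).
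\]
Thus $h'''(0)=\eta_i^2-e+1$, $h''''(0)=\eta_i(\eta_i^2-2e+3)$, and $|h^{(k)}(0)|\leqslant e^{k-1}$.
For $|v|\leqslant1/e$ we get $|h^{(k)}(v)|\leqslant3e^{k-1}$ and $h(v)=v+O(ev^2)$.
In particular, the $\eta_i$ are at least $1/(Ce)$ apart.
For such $v$, the value $\Phi(s(\eta_i+v)-\kappa_1)$ is a constant multiple of
\[
 h(v)+\kappa_3s^{-3}h'''(v)+O(R^C/s^2).
\]
This changes sign within $O(R^C/s^2)$ of $v=-\kappa_3s^{-3}h'''(0)$, which proves \eqref{first} and accounts for all $e$ zeros.
If $\kappa_3=\kappa_5=0$, the expression is $h(v)+\kappa_4s^{-4}h''''(v)+O(R^C/s^4)$, and \eqref{second} follows in the same way.
\end{proof}

The next lemma is Bannai's argument \cite{B77}; see also \cite[Section 7]{BBTZ}.

\begin{lem}\label{symmetric}
Suppose that the zeros of $\Phi$ are integers.
Then they are symmetric about $-\kappa_1$.
Consequently $2\kappa_1\in\mathbb{Z}$, $\Theta\in N+2\mathbb{Z}$, $\kappa_k=0$ for odd $k\geqslant3$, and $S\tau=O(R^3)$.
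\end{lem}

\begin{proof}
By \eqref{first},
\[
 (u_i+u_{-i})-(u_j+u_{-j})=-2\kappa_3s^{-2}(\eta_i^2-\eta_j^2)+O(R^C/s).
\]
Since $|\kappa_3s^{-2}|\leqslant1$, for $(i,j)=(2,1)$ this integer has absolute value less than $1$, so it vanishes.
As $\eta_2^2-\eta_1^2\geqslant(Ce)^{-2}$, we get $\kappa_3s^{-2}=O(R^C/s)$.
But then the integer vanishes for all $i$ and $j$.
The consequences follow from \eqref{kappa1} and Lemma \ref{zeros}.
\end{proof}

\begin{lem}\label{attained}
If $\ell\ne m$, then the zeros of $\Phi_{\ell,m}$ are integers.
\end{lem}

\begin{proof}
Suppose that a zero $v$ is not an integer.
Then $\Phi(u)/(u-v)$ vanishes at every intersection number between $Y_\ell$ and $Y_m$.
Since $Y_m$ is a $t$-design, its expectation is zero.

The monic polynomials $q_r=r!\,Z_r$ satisfy $uq_r=q_{r+1}+\alpha_rq_r+\beta_rq_{r-1}$.
The second coefficients in \eqref{Hahn} give $\alpha_r=ab/N+O(e^2)$, and $\mathbb{E}Z_r^2=d_rc_r(\ell)c_r(m)$ gives $\beta_r\geqslant S/4$.
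The two sequences
\[
 \gamma_r=q_r(v)\qquad\text{and}\qquad \gamma_r=\mathbb{E}\,\frac{q_r(u)-q_r(v)}{u-v}
\]
are independent solutions of $v\gamma_r=\gamma_{r+1}+\alpha_r\gamma_r+\beta_r\gamma_{r-1}$ $(1\leqslant r<e)$.
Both satisfy
\[
 \sum_{k=0}^e4^{-k}\ff ekK_k\gamma_{e-k}=0,
\]
and hence so does the solution with $\gamma_e=1$ and $\gamma_{e-1}=0$.
However, $|v-\alpha_r|\leqslant e\sqrt S$ by \eqref{first}, so this solution has $|\gamma_{e-k}|\leqslant(5e/\sqrt S)^k$.
The term $k=0$ then outweighs all the others together, a contradiction.
\end{proof}

For a series $f=\sum f_k\zeta^k$, let $f'=df/d\zeta$ and $\|f\|=\sum_{k=0}^e|f_k|$.
This is a submultiplicative norm on $\mathbb{R}[[\zeta]]/(\zeta^{e+1})$, with $\|\zeta f'\|\leqslant e\|f\|$ and $\|(1\pm\zeta)^{-1}\|=e+1$.
Define
\begin{align*}
 Q_{\ell,m}&=\frac{\Theta(\ell,m)\,\zeta}{1-\zeta^2}+\frac{x_\ell x_m(\zeta+\zeta^3)-(x_\ell^2+x_m^2)\zeta^2}{(1-\zeta^2)^2},\\
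 U_{\ell,m}&=\frac\zeta{1-\zeta^2}\bigl(4\,\partial\log G-4(\partial\log G)(0)+(N-1)\zeta\bigr).
\end{align*}
The second term of $Q_{\ell,m}$ is $\zeta\,d/d\zeta$ applied to the exponent in Mehler's formula
\[
 \sum_{k\geqslant0}\mathit{He}_k(x)\mathit{He}_k(\tilde x)\frac{\zeta^k}{k!}=\frac1{\sqrt{1-\zeta^2}}\exp\frac{2x\tilde x\zeta-(x^2+\tilde x^2)\zeta^2}{2(1-\zeta^2)}.
\]
By \eqref{cumulants}, the series $U_{\ell,m}$ modulo $\zeta^{e+1}$ depends on the pair $(\ell,m)$ only through $\kappa_2,\dots,\kappa_e$.
It is even if the zeros of $\Phi_{\ell,m}$ are symmetric.

\begin{lem}\label{Mehler}
Suppose that $e$, $|x_\ell|$, $|x_m|$, and all the $|K_k(\ell,m)|$ are at most $R$, where $N\geqslant R^{C_0}$.
Then
\[
 \Bigl\|P-\sum_{k=0}^eK_k\zeta^k\Bigr\|\leqslant\frac{R^C}N,\qquad \Bigl\|\frac{\zeta P'}P-Q_{\ell,m}-U_{\ell,m}\Bigr\|\leqslant\frac{R^C}N.
\]
\end{lem}

\begin{proof}
We have $4\partial=(1-\zeta^2)\,d/d\zeta$ and $2\coth(w/2)=\zeta+\zeta^{-1}$.
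With $\varphi_0=\zeta(1+h/N)$, equation \eqref{Riccati} becomes
\begin{multline*}
 (1-\zeta^2)\Bigl(1+\frac{(\zeta h)'}N\Bigr)-16S\zeta^2\Bigl(1+\frac hN\Bigr)^2+(1+\zeta^2)(N+h)\\
 -2x_\ell x_m\zeta\Bigl(1+\frac hN\Bigr)=N+1.
\end{multline*}
Since $16S=N-1-x_\ell^2-x_m^2+O(R^4/N)$, this has the form
\[
 h=h_0+\frac{\mathcal{N}(h)}{N(1-\zeta^2)},\qquad h_0=\frac{2x_\ell x_m\zeta-(x_\ell^2+x_m^2)\zeta^2}{1-\zeta^2},
\]
where $\mathcal{N}(h)$ is a polynomial of bounded degree in $\zeta$, $h$, $(\zeta h)'$ with coefficients $O(R^4)$.
The right side is a contraction of the ball $\|h-h_0\|\leqslant1$, and the equation determines the coefficients of $h$ recursively.
Hence $\|h-h_0\|\leqslant R^C/N$.
In the same way $\|\varphi_k-\zeta\|\leqslant R^C/N$ for all $k<e$, which gives the first estimate.
The second follows by inserting $h_0$ for $h$ in
\[
 \frac{\zeta P'}P=U_{\ell,m}+\frac\zeta{1-\zeta^2}\bigl(K_1+16S\varphi_0-(N-1)\zeta\bigr),
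\]
which is a restatement of \eqref{logder}.
\end{proof}

\section{A nonexistence result for tight relative $2e$-designs in $\mathcal{Q}_n$}\label{sec:main}

We now come to the main result.

\begin{thm}\label{main}
For every $\varepsilon\in(0,1)$ there exists $e_0=e_0(\varepsilon)$ with the following property.
If $e\geqslant e_0$ and $n$ is arbitrary, then every tight relative $2e$-design in $\mathcal{Q}_n$ on at most $(1-\varepsilon)e$ shells is trivial.
\end{thm}

The arithmetic input is the next proposition, which is proved in the appendix.

\begin{prop}\label{arith}
Let $\varepsilon\in(0,1)$ and $A>0$, and let $e$ be sufficiently large in terms of $\varepsilon$ and $A$.
Suppose that integers $t,\ell,n$ satisfy $(1+\varepsilon)e\leqslant t\leqslant2e$, $t<\ell<n-t$, and \eqref{div}.
Then $n>e^A$, and each of $\ell$, $n-\ell$, and $|n-2\ell|$ is at least $n^{\varepsilon/13}$.
\end{prop}

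Suppose that Theorem \ref{main} is false.
By Lemma \ref{basic} we are then in the following situation.

\begin{assump}\label{sequence}
We fix $\varepsilon\in(0,1)$ and a sequence of designs satisfying Assumption \ref{reduced}, with $p\leqslant(1-\varepsilon)e$ and $e\to\infty$.
We also fix a non-principal ultrafilter $\mathscr{U}$ on the index set.
All quantities below, including shells, are sequences, and statements about them are to hold on a set in $\mathscr{U}$.
\end{assump}

The ultrafilter merely saves us from repeatedly passing to subsequences.
For a real quantity $\alpha$, let $|\alpha|_*=\lim_{\mathscr{U}}|\alpha|^{1/\log n}$.
Where it is finite, this function is multiplicative and satisfies the ultrametric inequality.
We call $\alpha$ \emph{moderate} if $|\alpha|_*\leqslant1$, that is, $|\alpha|\leqslant n^{o(1)}$.
We call it \emph{negligible} if $|\alpha|_*<1$, that is, $|\alpha|\leqslant n^{-c}$ for some constant $c>0$.
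We write $\alpha\preceq\beta$ if $\alpha/\beta$ is moderate, and $\alpha\approx\beta$ if $\alpha-\beta$ is negligible.
For series in $\zeta$, these symbols refer to the norm $\|\cdot\|$.
The moderate quantities modulo the negligible ones form an ordered field $\mathbb{F}$.

By Lemma \ref{divisibility} and Proposition \ref{arith}, $e$ is moderate and
\begin{equation}\label{away}
 m,\ n-m,\ |\xi_m|\geqslant n^{\varepsilon/13}\qquad(m\in L).
\end{equation}
Estimates involving $k\leqslant e$ or $m\in L$ are uniform in these variables unless we say that $k$ is fixed.
They may therefore be summed over $k$ and $m$.
From \eqref{nu} and \eqref{away} we get
\begin{equation}\label{nuk}
 \nu_k(m)\,\sigma_m^{2k}/\nu_0(m)\approx1.
\end{equation}
Let $\chi_k(m)=\sigma_m^{2\lfloor k/2\rfloor}$, which is a polynomial in $m$ of degree $2\lfloor k/2\rfloor$.
Then
\begin{equation}\label{damping}
 \nu_k(m)\chi_{k-i}(m)^2\leqslant2\nu_{i+1}(m)\qquad(0\leqslant i\leqslant\min\{k,2\}).
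\end{equation}
We also note that if $\Phi_{\ell,m}\in\mathbb{Z}[u]$, then $\ff ek\,[z^k]G_{\ell,m}\in\mathbb{Z}$.
In this case each fixed coefficient of $\log G_{\ell,m}$ is rational with a moderate denominator, and so it vanishes if it is negligible.

Call a shell $\ell$ \emph{heavy} if $\nu_0(\ell)$ is not negligible.
List the shells as $\ell_1,\ell_2,\dots$ in decreasing order of $\nu_0$, and let $g\in\{1,2,\dots,\infty\}$ be the number of fixed indices $i$ for which $\ell_i$ exists and is heavy.
Here $g\geqslant1$ because $\nu_0(\ell_1)\geqslant1/p$.
After some preparation, we will rule out every value of $g$.

\begin{claim}\label{c:heavy}
If $\ell$ is heavy, then $\Phi_{\ell,\ell}$ has integral zeros and $x_\ell$ is moderate.
\end{claim}

\begin{proof}
A family of $\ell$-sets with fewer than $e$ intersection numbers has at most $\binom n{e-1}$ members \cite{RW75}.
By Proposition \ref{kernel}, $Y_\ell$ is larger than this, so all $e$ zeros are intersection numbers.

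We may assume that $\theta=a/N\leqslant1/2$.
Then $S\asymp a\theta$, and $K_k(\ell,\ell)\preceq\sigma_\ell^{2k}\leqslant\min\{1,4\theta\}^k$ by \eqref{CS} and \eqref{nuk}.
Suppose that $S$ is moderate, so that $\theta$ is negligible.
We have
\[
 [z^2]\log F_0=\frac{a^2}{2N}\Bigl(\frac{(a+1)^2}{N+1}-\frac{a^2}N\Bigr)=(1+o(1))\,a\theta^2.
\]
Moreover $[z](F_1/F_0)=O(\theta)$, whence $[z^2]\log P\preceq\theta^2$.
Since $1/a$ is negligible, $[z^2]\log G=(1+o(1))a\theta^2$.
This is negligible and non-zero, which is impossible.

Hence $S\geqslant n^c$ for some $c>0$, and Lemma \ref{symmetric} shows that $S\tau$ is moderate.
Thus $\tau=\xi_\ell^2/N^2$ is negligible, so $S\asymp N$, and $x_\ell^2=N\tau$ is moderate.
\end{proof}

Fix a sufficiently small absolute constant $\delta>0$.
We call a pair $(\ell,m)$ \emph{good} if $\ell$ is heavy, $|x_m|\leqslant n^\delta$, and $|K_k(\ell,m)|\leqslant n^\delta$ for all $k\leqslant e$.
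Every pair of heavy shells is good, by \eqref{CS} and Claim \ref{c:heavy}.

\begin{claim}\label{c:good}
There is an even series $U$ such that every good pair satisfies $U_{\ell,m}\equiv U\pmod{\zeta^{e+1}}$, $\Theta(\ell,m)\in N+2\mathbb{Z}$, and
\begin{equation}\label{key}
 \Bigl\|P_{\ell,m}-\sum_{k=0}^eK_k(\ell,m)\zeta^k\Bigr\|\leqslant n^{-1/2},\qquad \Bigl\|\frac{\zeta P_{\ell,m}'}{P_{\ell,m}}-Q_{\ell,m}-U\Bigr\|\leqslant n^{-1/2}.
\end{equation}
\end{claim}

\begin{proof}
Apply Section \ref{sec:zeros} with $R=n^\delta$.
The zeros of $\Phi_{\ell,m}$ are integers by Claim \ref{c:heavy} or Lemma \ref{attained}, so Lemma \ref{symmetric} applies.
Since $s^2=N/16+O(R^2)$, formula \eqref{first} gives
\[
 u_i+\kappa_1=\tfrac14\sqrt N\,\eta_i+o(1).
\]
The left side lies in $\frac12\mathbb{Z}$, so it is the same for all good pairs.
Thus the $\Phi_{\ell,m}$ are translates of one polynomial with symmetric zeros.
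Now use Lemma \ref{Mehler}.
\end{proof}

\begin{claim}\label{c:far}
Let $\ell$ be heavy and $m\ne\ell$.
If $K_k(\ell,m)\preceq\sigma_m^{k-1}$ for $1\leqslant k\leqslant e$, then $x_m$ is moderate.
\end{claim}

\begin{proof}
Write $\sigma=\sigma_m$.
We have $S\asymp N\sigma^2$, so $1/S$ is negligible by \eqref{away}.
Hence Lemmas \ref{zeros}--\ref{attained} apply with a moderate $R$, and the zeros of $\Phi_{\ell,m}$ are integral and symmetric.

We first show that $\sigma$ is not negligible.
Suppose that it is.
We expand all series in $v=\tanh(w/2)$ and consider coefficients of fixed index.
Put $\varphi_0=\psi(\theta)/(2\sigma)$ with $\theta=\sigma v$.
Then \eqref{Riccati} reads
\[
 \frac1N\Bigl(1-\frac{\theta^2}{\sigma^2}\Bigr)\frac{d\psi}{d\theta}-\frac{4S}{N\sigma^2}\psi^2+\Bigl(\frac1\theta-\frac\tau\sigma\Bigr)\psi=1+\frac1N.
\]
Here $\tau/\sigma\preceq(N\sigma^2)^{-1/2}$ is negligible.
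So $\psi$ has moderate coefficients, and over $\mathbb{F}$ it satisfies $\psi=\theta(1+\psi^2/4)$.
All odd coefficients of the solution of this equation are positive rationals.
Therefore $|[v^j]\varphi_0|_*\leqslant|\sigma|_*^{j-1}$, with equality for odd $j$.
The same holds for each fixed $\varphi_k$.
Hence $P=\sum P_jv^j$ has $P_j\preceq\sigma^{j-1}$ for each fixed $j\geqslant1$.

Let $\Omega=\partial\log G=\sum\Omega_jv^j$.
By \eqref{logder},
\begin{equation}\label{Omega}
 \Bigl(\Omega+\frac{ab}N+4S\varphi_0\Bigr)P=\frac{1-v^2}2\,\frac{dP}{dv}.
\end{equation}
Since $P=1+P_1v$ over $\mathbb{F}$, we get $2\Omega_j\approx(1-P_1^2)(-P_1)^{j-1}$ for all large fixed $j$.
The symmetry of the zeros gives $\Omega_j=0$ for even $j\geqslant2$, so $P_1(1-P_1^2)\approx0$.
Thus $\Omega_j$ is negligible, and hence zero, for all large fixed $j$.

For $1<r<1/|\sigma|_*$, consider the series $f$ such that $|[v^j]f|_*\,r^j\to0$.
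On them the Gauss norm $\max_j|[v^j]f|_*\,r^j$ is multiplicative, and $d/dv$ reduces it by a factor of at least $r$.
All the series in \eqref{Omega} are of this kind.
It follows that the first factor in \eqref{Omega} has norm at most $r$, so that
\[
 |S|_*\,|\sigma|_*^{j-1}r^j\leqslant r
\]
for a large odd $j$ which does not depend on $r$.
Letting $r\to1/|\sigma|_*$, we find that $S$ is moderate, a contradiction.

Hence $N\preceq S$.
As $S\tau$ is moderate, $\xi_\ell\xi_m\preceq N$.
By \eqref{away} it follows that $\xi_m/N$ is negligible, and in particular $S\asymp N$.
Lemma \ref{zeros} now gives
\[
 \kappa_4s^{-4}-\frac1{48S}+\frac1{4N}\preceq N^{-2}.
\]
The same holds for the pair $(\ell,\ell)$, whose parameters we mark with a tilde.
Let $v_i=u_i+\kappa_1$ and $\tilde v_i=\tilde u_i+\tilde\kappa_1$.
By \eqref{second},
\[
 v_1\tilde v_2-v_2\tilde v_1-s\tilde s\,\eta_1\eta_2(\eta_2^2-\eta_1^2)\frac{\tilde S-S}{48S\tilde S}\preceq\frac1N.
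\]
The last term on the left equals $\gamma(x_m^2-x_\ell^2)/N$, where $\gamma$ and $1/\gamma$ are moderate, and so it is negligible.
Since $v_1\tilde v_2-v_2\tilde v_1\in\frac14\mathbb{Z}$, this number must be zero.
Therefore $x_m^2-x_\ell^2$ is moderate.
\end{proof}

If $\nu_1(m)$ is not negligible, then Claim \ref{c:far} applies to $(\ell_1,m)$ when $m\ne\ell_1$, by \eqref{CS} and \eqref{nuk}.
So $\sigma_m\approx1$ and $m$ is heavy.
It follows that
\begin{equation}\label{nu1}
 \nu_1(m)\approx\nu_0(m)\qquad(m\in L).
\end{equation}
When $p\geqslant2$, let $\rho_m$ be a linear polynomial in $m$ which has norm $1$ and is orthogonal to the constants with respect to $\nu_1$.
Then $K_1(\ell,m)=1/\nu_1(L)+\rho_\ell\rho_m$, where $\nu_1(L)\approx1$.
In particular, $\rho_\ell$ is moderate if $\ell$ is heavy.

The next two claims use \eqref{tail}.

\begin{claim}\label{c:distinct}
Distinct heavy shells $\ell,m$ give distinct points $(x_\ell,\rho_\ell)$, $(x_m,\rho_m)$ of $\mathbb{F}^2$.
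\end{claim}

\begin{proof}
Otherwise $Q_{\ell,m}\approx Q_{\ell,\ell}$, and \eqref{key} gives $\log(P_{\ell,m}/P_{\ell,\ell})\approx0$.
Then $K_e(\ell,m)\approx K_e(\ell,\ell)$.
But by \eqref{tail} the left side is $0$ and the right side is at least $1/2$.
\end{proof}

\begin{claim}\label{c:circle}
Suppose that there is a good pair $(\ell,m)$ with $\ell\ne m$ for which $x_m$ and the $K_k(\ell,m)$ are moderate.
Then $U\not\approx\gamma\zeta^2/(1-\zeta^2)$ for $\gamma=1,2$.
\end{claim}

\begin{proof}
Suppose the contrary.
By \eqref{tail}, the polynomial $A=\sum_kK_k(\ell,m)\zeta^k$ has degree at most $p-2$.
By \eqref{key},
\[
 (1-\zeta^2)^2\zeta A'\approx(1-\zeta^2)^2\Bigl(Q_{\ell,m}+\frac{\gamma\zeta^2}{1-\zeta^2}\Bigr)A.
\]
Both sides are polynomials of degree at most $p+2\leqslant e$, so \emph{all} the coefficients of their difference are negligible.
Put $B(\zeta)=(1-\zeta^2)^\gamma A(\zeta)A(-\zeta)$.
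Then all the coefficients of
\[
 (1-\zeta^2)^2\zeta B'+2(x_\ell^2+x_m^2)\zeta^2B
\]
are negligible.
For $\zeta=\exp(\sqrt{-1}\,\phi)$ we have $(1-\zeta^2)^2=-4\zeta^2\sin^2\phi$.
Dividing by $\zeta^2$, multiplying by $\overline B$, and taking imaginary parts, we obtain
\[
 \Bigl|\sin^2\phi\;\frac d{d\phi}|B|^2\Bigr|\leqslant n^{-c}
\]
for some $c>0$.
Thus $d|B|^2/d\phi$ is negligible where $|\sin\phi|\geqslant n^{-c/4}$, and it is moderate everywhere.
As $B(1)=0$, it follows that $B$ is negligible on the whole unit circle.
This contradicts $B(0)=1$.
\end{proof}

We record one more consequence of \eqref{key}.
For heavy $\ell$, the evenness of $U$ gives
\begin{equation}\label{odd}
 [\zeta]\frac{\zeta P_{\ell,\ell}'}{P_{\ell,\ell}}\approx\Theta(\ell,\ell)+x_\ell^2,\qquad [\zeta^3]\frac{\zeta P_{\ell,\ell}'}{P_{\ell,\ell}}\approx\Theta(\ell,\ell)+3x_\ell^2.
\end{equation}

\begin{claim}\label{c:one}
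We have $g\geqslant2$.
\end{claim}

\begin{proof}
Suppose that $g=1$, and let $\ell=\ell_1$, so that $\nu_k(\ell)\approx1$.
Let $f$ be the minimizer in \eqref{extremal}.
Comparing it with $\chi_k/\chi_k(\ell)$ and using \eqref{damping} and \eqref{nu1}, we get
\begin{equation}\label{competitor}
 \sum_{m\ne\ell}\nu_k(m)f(m)^2\leqslant3\sum_{m\ne\ell}\nu_1(m)\approx0.
\end{equation}
Hence $K_k(\ell,\ell)\approx1$ and $P_{\ell,\ell}\approx1/(1-\zeta)$.
By \eqref{odd} we have $x_\ell\approx0$, and the integer $\Theta(\ell,\ell)$ equals $1$.
Then \eqref{key} gives $U\approx\zeta^2/(1-\zeta^2)$.

If $p=1$, then $1+x_\ell^2=K_1(\ell,\ell)=(N-x_\ell^2)/(N-1)$ by \eqref{tail} and \eqref{mass}.
This means $\xi_\ell^2=1$, contrary to \eqref{away}.
If $p\geqslant2$, choose $m\ne\ell$ with $\nu_1(m)$ maximal.
By \eqref{competitor} and \eqref{nuk} we have $K_k(\ell,m)\preceq\sigma_m^{k-1}$ for $k\geqslant1$.
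So $x_m$ is moderate by Claim \ref{c:far}, and this contradicts Claim \ref{c:circle}.
\end{proof}

\begin{claim}\label{c:reproduce}
Let $\ell$ be heavy and $i\in\{0,1,2\}$.
Let $H\subset L$ be such that $(\ell,m)$ is good for all $m\in H$, and $\sum_{m\notin H}\nu_{i+1}(m)x_m^{2i}\approx0$.
Then
\[
 \sum_{m\in H}\nu_0(m)K_k(\ell,m)\,x_m^i\approx x_\ell^i\qquad(i\leqslant k\leqslant e).
\]
\end{claim}

\begin{proof}
The kernel $K_k$ reproduces the polynomial $x_m^i\chi_{k-i}(m)$.
The terms with $m\notin H$ contribute a negligible amount, by \eqref{damping} and the Cauchy--Schwarz inequality, since $\sum_m\nu_k(m)K_k(\ell,m)^2=K_k(\ell,\ell)$ is moderate.
For $m\in H$ we have $\nu_k(m)\chi_{k-i}(m)=\nu_0(m)(1+O(n^{3\delta-1}))$ by \eqref{nu}.
\end{proof}

\begin{claim}\label{c:four}
We have $g\leqslant3$.
\end{claim}

\begin{proof}
Suppose that $\ell_1,\dots,\ell_4$ are heavy.
Let $U_2=[\zeta^2]U$, which is moderate.
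For $\ell,m$ among these four shells, \eqref{key} gives
\begin{align}
 K_2&\approx\tfrac12K_1^2+\tfrac12(U_2-x_\ell^2-x_m^2),\label{K2}\\
 K_3&\approx\tfrac16K_1^3+\tfrac12K_1(U_2-x_\ell^2-x_m^2)+\tfrac13(K_1+2x_\ell x_m).\label{K3}
\end{align}
Of the two linear functions $x$ and $\rho$, take the steeper one as the coordinate on $L$.
The other is then a linear function of it with moderate coefficients, and by Claim \ref{c:distinct} the four shells have distinct coordinates in $\mathbb{F}$.
Both sides of \eqref{K2} and \eqref{K3} have degree at most $3$ in each variable.
By interpolation, these relations hold coefficient by coefficient.

The coefficient matrix of $K_2$ is the inverse of a Gram matrix, so it is positive definite.
If the slope of $\rho$ with respect to $x$ were negligible, its entries at $x_\ell^2x_m^2$ and $x_\ell^2$ would be $0$ and $-1/2$ in $\mathbb{F}$, which is impossible.
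So we may take $\rho$ as the coordinate in any case, and $x=\alpha\rho+\beta$ with $\alpha,\beta$ moderate.

Let $f(\rho_m)$ be the coefficient of $\rho_\ell^3$ in $K_3(\ell,m)$.
By \eqref{K3}, it is a cubic with moderate coefficients and leading coefficient $\approx1/6$.
By the reproducing property, $\sum_m\nu_3(m)f(\rho_m)^2$ equals this leading coefficient.
Now $|f(\rho)|\geqslant|\rho|^3/12$ outside a moderate range, while within that range $\nu_3\leqslant2\nu_0$.
Hence
\[
 \sum_{m\in L}\nu_3(m)(1+\rho_m^6+x_m^6)\preceq1.
\]
Let $H=\{m:\nu_0(m)\geqslant n^{-\delta}\}$ and $\ell=\ell_1$.
By this bound and \eqref{CS}, the pair $(\ell,m)$ is good for $m\in H$.
Splitting according to whether $|\rho_m|\leqslant n^{\delta/8}$, we also find that
\[
 \sum_{m\notin H}\nu_3(m)(1+\rho_m^4+x_m^4)\approx0.
\]
Therefore, for $i\leqslant4$, the image $\mu_i\in\mathbb{F}$ of $\sum_m\nu_k(m)\rho_m^i$ is the same for all $k\leqslant3$, whether we sum over $L$ or over $H$.
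By the choice of $\rho$ we have $\mu_0=1$, $\mu_1=0$, and $\mu_2=1$.
By \eqref{K2}, the coefficients in $K_2$ of the second and first powers of one variable are $\frac12(\rho^2-\alpha^2)$ and $\rho-\alpha\beta$ over $\mathbb{F}$.
The former is orthogonal to $1$ and $\rho$, and the latter to $1$.
So $\alpha^2\approx1$, $\mu_3=0$, and $\beta\approx0$.

We have shown that $x=\pm\rho$ over $\mathbb{F}$, and that the first three moments of $x$ are $0,1,0$.
In particular, $\Theta(\ell,m)-1$ is a linear function of $x_m$ with negligible coefficients.
These moments account for the terms with $k<i$ not covered by Claim \ref{c:reproduce}, and we obtain
\[
 (1-\zeta)\sum_{m\in H}\nu_0(m)\,x_m^iP_{\ell,m}\approx
 \begin{cases}1&(i=0),\\ x_\ell\zeta&(i=1),\\ 1-\zeta^2+x_\ell^2\zeta^2&(i=2).\end{cases}
\]
The sum $\sum_{m\in H}\nu_0(m)(1+|x_m|)\|P_{\ell,m}\|$ is moderate by the Cauchy--Schwarz inequality.
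So we may replace $\Theta(\ell,m)$ by $1$ in the next sum, and the definition of $Q_{\ell,m}$ gives
\[
 (1-\zeta)\sum_{m\in H}\nu_0(m)Q_{\ell,m}P_{\ell,m}\approx\frac{\zeta-\zeta^2}{1-\zeta^2},\quad
 (1-\zeta)\sum_{m\in H}\nu_0(m)\,\zeta P_{\ell,m}'\approx\frac{\zeta+\zeta^2}{1-\zeta^2}.
\]
By \eqref{key} it follows that $U\approx2\zeta^2/(1-\zeta^2)$.
This contradicts Claim \ref{c:circle} for the pair $(\ell_1,\ell_2)$.
\end{proof}

In what follows we abbreviate $x_i=x_{\ell_i}$, $P_{ij}=P_{\ell_i,\ell_j}$, and so on.

\begin{claim}\label{c:two}
We have $g=2$, $\nu_0(\ell_1)\approx\nu_0(\ell_2)\approx1/2$, and $x_1^2\approx x_2^2$.
\end{claim}

\begin{proof}
We work over $\mathbb{F}$ and let $i,j\leqslant g$.
Integrating \eqref{key}, we get $P_{ij}=EM_{ij}$ in $\mathbb{F}[[\zeta]]=\mathbb{F}[[w]]$, where the unit $E$ does not depend on $i,j$, and
\[
 M_{ij}=\exp\Bigl(\frac{\Theta_{ij}w}4-\frac{(x_i-x_j)^2}8\bigl(\exp\tfrac w2-1\bigr)-\frac{(x_i+x_j)^2}8\bigl(\exp\tfrac{-w}2-1\bigr)\Bigr).
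\]
By Borel's theorem \cite{Bo97}, exponentials of entire functions with pairwise non-constant differences are linearly independent over $\mathbb{C}$.
Every finitely generated subfield of $\mathbb{F}$ embeds in $\mathbb{C}$.
Hence distinct series among the $M_{ij}$ are linearly independent over $\mathbb{F}$.

By Claim \ref{c:reproduce} with $H=\{\ell_1,\dots,\ell_g\}$ and \eqref{nu1}, the sum $\sum_j\nu_0(\ell_j)M_{ij}$ does not depend on $i$.
As the weights are positive in $\mathbb{F}$, for all $i,j$ there is $k$ with $M_{jk}=M_{ii}$.
This equation says that
\[
 x_k=x_j,\qquad x_j^2=x_i^2,\qquad \rho_j\rho_k=\rho_i^2.
\]
Taking $i$ with $\rho_i^2$ maximal, we see that all the $\rho_j^2$ are equal.
So the points $(x_j,\rho_j)$ lie in $\{\pm x_1\}\times\{\pm\rho_1\}$.
They are collinear, and distinct by Claim \ref{c:distinct}, so $g=2$.
Finally, $M_{11}=M_{22}\ne M_{12}$, and the equality of the two sums forces $\nu_0(\ell_1)=\nu_0(\ell_2)$ in $\mathbb{F}$.
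\end{proof}

\begin{claim}\label{c:exact}
We have $x_1\approx x_2\approx0$ and $K_1(\ell_i,\ell_j)=2\delta_{i,j}+x_ix_j$ for $i,j\in\{1,2\}$.
\end{claim}

\begin{proof}
By Claims \ref{c:reproduce} and \ref{c:two}, $P_{11}+P_{12}\approx2/(1-\zeta)$.
Put
\[
 T=\sum_kT_k\zeta^k=\frac{P_{11}-P_{12}}{P_{11}+P_{12}}\approx(1-\zeta)P_{11}-1.
\]
Let $j=(\Theta_{11}-\Theta_{12})/2$, which is an integer by Claim \ref{c:good}, and let $\theta=(x_1-x_2)^2/4$.
Then \eqref{key} gives
\begin{equation}\label{tanh}
 \frac{\zeta T'}{1-T^2}\approx\frac{Q_{11}-Q_{12}}2\approx\frac{(\theta+j)\zeta+(\theta-j)\zeta^3}{(1-\zeta^2)^2}.
\end{equation}
So the even part of $\operatorname{artanh}T$ is negligible.
By the addition formula for $\tanh$, so is the even part of $T$.

We have $T_k\approx K_k(\ell_1,\ell_1)-K_{k-1}(\ell_1,\ell_1)$ for $k\geqslant1$.
Multiplying the minimizer in \eqref{extremal} by $\chi_2/\chi_2(\ell_1)$ shows that $K_{k+2}(\ell_1,\ell_1)\geqslant K_k(\ell_1,\ell_1)$ up to a negligible error.
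Together with \eqref{tail}, this gives, up to negligible errors,
\[
 T_k\geqslant0\quad(k\leqslant e),\qquad T_k=0\quad(p\leqslant k\leqslant e),\qquad \sum_{k\leqslant e}T_k=1,\qquad T_1=\theta+j.
\]

Suppose that $j\leqslant0$.
Multiply \eqref{tanh} by $(1-\zeta^2)^2(1-T^2)$ and put $\gamma_k=kT_k$.
Up to negligible errors, we obtain $\gamma_k-2\gamma_{k-2}+\gamma_{k-4}\leqslant0$ for odd $k$ with $5\leqslant k\leqslant e$.
Summing twice, downwards from the range where $\gamma_k\approx0$, gives $\gamma_k\leqslant0$ for all odd $k$, again up to a negligible error.
This contradicts $\sum T_k\approx1$.

Hence $j\geqslant1$, which forces $T\approx\zeta$ and $P_{11}\approx(1+\zeta)/(1-\zeta)$.
By \eqref{odd} we get $x_1\approx0$ and $\Theta_{11}=2$.
The same holds for $\ell_2$ by symmetry, and $j=1$ gives $\Theta_{12}=0$.
\end{proof}

We now derive the final contradiction.
Let $\lambda$ be the linear polynomial with $\lambda(\ell_1)=1$ and $\lambda(\ell_2)=0$.
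The Gram matrix $\Gamma$ of $\lambda$ and $1-\lambda$ with respect to $\nu_1$ is the inverse of $(K_1(\ell_i,\ell_j))$.
By Claim \ref{c:exact},
\[
 \Gamma_{ij}=\frac12\Bigl(\delta_{i,j}-\frac{x_ix_j}{2+q}\Bigr),\qquad q=x_1^2+x_2^2.
\]
Thus
\[
 \nu_1(L)=1-\frac{(x_1+x_2)^2}{2(2+q)},\qquad \sum_{m\in L}\nu_1(m)x_m^2=\frac q{2+q},
\]
and \eqref{mass} becomes $(\xi_1+\xi_2)^2=4$.
In view of \eqref{away}, we have $x_2/x_1\approx-1$.
Therefore
\[
 \sum_{m\in L}\nu_1(m)\lambda(m)(1-\lambda(m))=\Gamma_{12}\geqslant\frac{x_1^2}5>0.
\]

Call a shell $m\ne\ell_1,\ell_2$ \emph{central} if $-1/2\leqslant\lambda(m)\leqslant3/2$.
We have $\lambda(1-\lambda)\leqslant1/4$ everywhere, and $\lambda(1-\lambda)\leqslant-\lambda^2/3$ outside this interval.
So central shells exist.
If $m$ is one with $\nu_1(m)$ maximal, then
\begin{equation}\label{central}
 \frac1N\leqslant x_1^2\preceq\nu_1(m),\qquad \sum_{m'\ne\ell_1}\nu_1(m')\lambda(m')^2\preceq\nu_1(m).
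\end{equation}
We show that the pair $(\ell_1,m)$ is good.
The number
\[
 D_k=1/\nu_k(\ell_1)-K_k(\ell_1,\ell_1)
\]
is the squared distance in $L^2(L,\nu_k)$ from $\delta_{\ell_1}/\nu_k(\ell_1)$ to the polynomials of degree at most $k$.
For odd $k$, the polynomial $\lambda\chi_k$ has degree $k$, so $D_k\preceq\nu_1(m)$ by \eqref{damping} and \eqref{central}.

To treat even indices, apply Lemma \ref{Mehler} to $(\ell_1,\ell_1)$ with a moderate $R$.
Since $\Theta_{11}=2$ and $U$ is even, the odd part of $\log((1-\zeta)^2P_{11})$ is $\preceq x_1^2$.
Hence so is the odd part of $(1-\zeta)^2P_{11}$.
Moreover, $1/\nu_k(\ell_1)-1/\nu_0(\ell_1)\preceq1/N$ by \eqref{nu}.
It follows that
\[
 D_k-2D_{k-1}+D_{k-2}\preceq x_1^2\qquad(k\text{ odd},\ 3\leqslant k\leqslant e).
\]
As $D_e=0$, we conclude that $D_k\preceq\nu_1(m)$ for $1\leqslant k\leqslant e$.

Now $\nu_k(m)K_k(\ell_1,m)^2\leqslant D_k$, so the $K_k(\ell_1,m)$ are moderate.
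So is $x_m=\lambda(m)x_1+(1-\lambda(m))x_2$, and thus $(\ell_1,m)$ is good.
By Claim \ref{c:good}, $\Theta(\ell_1,m)\in\Theta_{11}+2\mathbb{Z}$.
But $\Theta(\ell_1,\cdot)$ is linear, so it equals $2\lambda$ by Claim \ref{c:exact}.
Hence $\lambda(m)\in\{0,1\}$, contrary to $m\ne\ell_1,\ell_2$.

Thus Assumption \ref{sequence} is untenable, and Theorem \ref{main} is proved.

\appendix
\section*{Appendix. Proof of Proposition \ref{arith}}

We use the following special case of the equidistribution estimate of Matom\"aki, Radziwi\l\l, Shao, Tao, and Ter\"av\"ainen \cite[Section 1.3]{MRSTT}.
Let $A>0$ and a smooth $\mathbb{Z}^2$-periodic function $W$ on $\mathbb{R}^2$ be fixed.
If $I\subset[M,2M]$ is an interval and $0\leqslant n,\ell\leqslant M^A$, then
\begin{equation}\label{equi}
 \sum_{q\in I\text{ prime}}W\Bigl(\frac nq,\frac\ell q\Bigr)=\int_IW\Bigl(\frac nx,\frac\ell x\Bigr)\frac{dx}{\log x}+O_{A,W}\Bigl(\frac M{\log^2M}\Bigr).
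\end{equation}

Since $n-\ell-i\equiv-(\ell-(j-i))\pmod{n-j}$, condition \eqref{div} is invariant under $\ell\mapsto n-\ell$.
So we may assume that $\ell\leqslant n/2$.

We first prove that $n>e^A$.
Otherwise there is a sequence of counterexamples with $e\to\infty$, in which $n/e$ and $\ell/e$ converge in $[0,\infty]$.
It suffices to find a prime $q$ such that the least non-negative residues $j$ of $n$ and $i$ of $\ell$ modulo $q$ satisfy
\begin{equation}\label{residues}
 e\leqslant j\leqslant(1+\varepsilon/2)e,\qquad i>j,
\end{equation}
since this contradicts \eqref{div}.

If $n/e$ is bounded, the prime number theorem gives a prime $q=n-j$ with $j$ in this range.
As $j<t<\ell$, we have $q>n-\ell\geqslant\ell>j$, and \eqref{residues} holds.

Now let $n/e\to\infty$.
For a constant $K\geqslant10$, put
\[
 M=Ke,\qquad I=[M,(1+\varepsilon/8)M],\qquad J=\bigl(1/K,(1+\varepsilon/4)/K\bigr).
\]
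If $q\in I$ and the fractional part $\{n/q\}$ lies in $J$, then $j$ is in the required range.
Fix a closed interval $J_0\subset J$ of positive length.
For $v\in J_0$, the integers $k$ with $x=n/(k+v)\in I$ form a run of length $\asymp n/e$, and $|dx/dv|\asymp e^2/n$.
So the $x\in I$ with $\{n/x\}\in J_0$ have measure $\asymp M$.

If $\ell/e$ is bounded, choose $K$ so that $M>\ell$.
Apply \eqref{equi} to a function $W\geqslant0$ of the first variable which is supported in $J$ and equals $1$ on $J_0$.
This gives a prime $q$ as above, and $i=\ell>j$.

If $\ell/e\to\infty$, take $K=10$.
For fixed $v$, the numbers $\ell/x=(k+v)\ell/n$ form a progression with step at most $1/2$ whose total length tends to infinity.
Hence a proportion of them bounded away from zero has fractional part in $[0.3,0.9]$.
Apply \eqref{equi} to a function $W\geqslant0$ supported in $J\times(0.2,1)$ and equal to $1$ on $J_0\times[0.3,0.9]$.
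This gives a prime $q$ with $i>0.2q\geqslant2e>j$.
Thus $n>e^A$.

We may now suppose that $A$ is large in terms of $\varepsilon$.
At least $\varepsilon e/3$ of the numbers $n-j$ $(e\leqslant j<t)$ are odd.
Let $\Lambda$ be their least common multiple.
We use a familiar argument of Erd\H{o}s; cf.~\cite{ES75}.
For a given prime, delete one term divisible by its highest power.
The exponent of that prime in the product of the remaining terms is then at most its exponent in $(2e)!$.
Hence
\[
 \Lambda\geqslant(n/2)^{\varepsilon e/3}(2e)^{-2e}.
\]
By \eqref{div}, $\Lambda$ divides $(\ff\ell t)^2$, which is positive and at most $\ell^{4e}$.
Next, put $\xi=n-2\ell$.
Then $2(\ell-i)\equiv j-2i-\xi\pmod{n-j}$, and $j-2i\not\equiv n\pmod2$ when $n-j$ is odd.
So $\Lambda$ also divides
\[
 \prod_{\substack{|c|<2e\\ c\,\not\equiv\,n\ (\mathrm{mod}\ 2)}}(\xi-c)^2.
\]
This product is non-zero because $\xi\equiv n\pmod2$, and it is at most $(|\xi|+2e)^{4e}$.
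Therefore both $\ell$ and $|\xi|+2e$ are at least $(n/2)^{\varepsilon/12}(2e)^{-1/2}$.
Since $n>e^A$, the remaining assertions of Proposition \ref{arith} follow.

\begin{thebibliography}{99}

\bibitem{AP18}
O. Arizmendi and D. Perales, Cumulants for finite free convolution, J. Combin. Theory Ser. A 155 (2018) 244--266.

\bibitem{B77}
E. Bannai, On tight designs, Quart. J. Math. Oxford Ser. (2) 28 (1977) 433--448.

\bibitem{BB12}
E. Bannai and E. Bannai, Remarks on the concepts of $t$-designs, J. Appl. Math. Comput. 40 (2012) 195--207.

\bibitem{BBB14}
E. Bannai, E. Bannai, and H. Bannai, On the existence of tight relative $2$-designs on binary Hamming association schemes, Discrete Math. 314 (2014) 17--37; arXiv:1304.5760.

\bibitem{BBTZ}
E. Bannai, E. Bannai, H. Tanaka, and Y. Zhu, Tight relative $t$-designs on two shells in hypercubes, and Hahn and Hermite polynomials, Ars Math. Contemp. 22 (2022); arXiv:2006.02054.

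\bibitem{BBZ17}
E. Bannai, E. Bannai, and Y. Zhu, Relative $t$-designs in binary Hamming association scheme $H(n,2)$, Des. Codes Cryptogr. 84 (2017) 23--53; arXiv:1512.01726.

\bibitem{Bo97}
\'E. Borel, Sur les z\'eros des fonctions enti\`eres, Acta Math. 20 (1897) 357--396.

\bibitem{D73}
P. Delsarte, An algebraic approach to the association schemes of coding theory, Philips Res. Rep. Suppl. No. 10 (1973).

\bibitem{D77}
P. Delsarte, Pairs of vectors in the space of an association scheme, Philips Res. Rep. 32 (1977) 373--411.

\bibitem{D78}
P. Delsarte, Hahn polynomials, discrete harmonics, and $t$-designs, SIAM J. Appl. Math. 34 (1978) 157--166.

\bibitem{ES75}
P. Erd\H{o}s and J. L. Selfridge, The product of consecutive integers is never a power, Illinois J. Math. 19 (1975) 292--301.

\bibitem{FM19}
Y. Filmus and E. Mossel, Harmonicity and invariance on slices of the Boolean cube, Probab. Theory Related Fields 175 (2019) 721--782; arXiv:1507.02713.

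\bibitem{LBB14}
Z. Li, E. Bannai, and E. Bannai, Tight relative $2$- and $4$-designs on binary Hamming association schemes, Graphs Combin. 30 (2014) 203--227.

\bibitem{MRSTT}
K. Matom\"aki, M. Radziwi\l\l, X. Shao, T. Tao, and J. Ter\"av\"ainen, Singmaster's conjecture in the interior of Pascal's triangle, Quart. J. Math. 73 (2022) 1137--1177; arXiv:2106.03335.

\bibitem{RW75}
D. K. Ray-Chaudhuri and R. M. Wilson, On $t$-designs, Osaka J. Math. 12 (1975) 737--744.

\bibitem{Sz75}
G. Szeg\H{o}, Orthogonal polynomials, Fourth edition, American Mathematical Society, Providence, RI, 1975.

\bibitem{X12}
Z. Xiang, A Fisher type inequality for weighted regular $t$-wise balanced designs, J. Combin. Theory Ser. A 119 (2012) 1523--1527.

\bibitem{X23}
Z. Xiang, Classification of tight $2s$-designs with $s\geq2$, preprint (2023); arXiv:2312.14778.

\end{thebibliography}

\end{document}
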